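\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Omf}{\partial\Omega}
\newcommand{\Omb}{\bar{\Omega}}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A direct proof of H\"older regularity]{A direct proof of H\"older regularity in the Dirichlet problem for Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Charabati's theorem on the H\"older continuity of solutions to complex Monge-Amp\`ere equations whose right hand side has an $L^p$ density with respect to a Hausdorff-Riesz measure. The proof bounds the H\"older constant directly, by looking at two points where it is almost attained. It needs no capacity, stability estimate or iteration, and it gives a larger exponent.
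\end{abstract}

\maketitle

\section*{Introduction}

Let $\Om\subset\C^n$ be a bounded domain, $\fii\in\Cc(\Omf)$, and $\nu$ a finite Borel measure. We consider the problem
$$
Dir(\Om,\fii,\nu):\qquad
\begin{cases}
u\in PSH(\Om)\cap\Cc(\Omb),&\\
(dd^cu)^n=\nu &\text{in }\Om,\\
u=\fii &\text{on }\Omf,
\end{cases}
$$
when $\nu=f\,d\mu$ and $0\le f\in L^p(\Om,\mu)$. Throughout, $1<p<\infty$ and $1/p+1/q=1$.

Suppose first that $\mu$ is the Lebesgue measure. For continuous $f$ the problem was solved by Bedford and Taylor \cite{BT76} in strongly pseudoconvex domains, and by B{\l}ocki \cite{Bl96} in more general ones. Ko{\l}odziej \cite{Ko98} solved it for $f\in L^p$, and the H\"older continuity of his solution was studied in \cite{GKZ08,Ch15,BKPZ16}.

Charabati \cite{Ch17} treated Hausdorff-Riesz measures $\mu$, which may be singular, in strongly hyperconvex Lipschitz domains (see Section \ref{sec:existence} for the definitions). His proof combines Ko{\l}odziej's existence theory, a comparison of $\mu$ with capacity, the stability estimate of \cite{GKZ08}, bounds on the mass of $\Delta u$, and a barrier obtained by solving the equation in a larger ball. Nguyen \cite{Ng18,Ng20} later reached a wider class of measures in smooth strongly pseudoconvex domains, again through capacity and stability estimates. For Lebesgue densities there are also approaches that avoid capacity but retain an iteration over level sets \cite{WWZ20,GPT23}.

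The aim of this note is to prove the following statement without any of these tools.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded strongly hyperconvex Lipschitz domain and $\mu$ a Hausdorff-Riesz measure of order $2n-2+\epsilon$, $0<\epsilon\le2$. Let $\fii\in\Cc^{0,\alpha}(\Omf)$, $0<\alpha\le1$, and $0\le f\in L^p(\Om,\mu)$. Then $Dir(\Om,\fii,f\,d\mu)$ has a unique solution $u$, and $u\in\Cc^{0,\theta}(\Omb)$ whenever
\begin{equation}\label{range}
0<\theta\le\frac{\alpha}{2},\qquad \theta<\frac{\epsilon}{nq},\qquad \theta<\frac{2n-2+\epsilon}{2nq}.
\end{equation}
\end{theorem}

For $n\ge2$ the last condition follows from the second. Both main theorems of \cite{Ch17} are special cases.

\begin{corollary}\label{cor}
Under the same assumptions, let $0<\gamma<1/(nq+1)$. Then $u$ is H\"older continuous on $\Omb$ of exponent $\frac12\min\{\alpha,\epsilon\gamma\}$. In particular:
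\begin{enumerate}
\item if $\fii\in\Cc^{1,1}(\Omf)$, then $u$ has exponent $\epsilon\gamma/2$;
\item $u$ has the exponents $\frac{\epsilon}{\epsilon+6}\min\{\alpha,\epsilon\gamma\}$ and $\frac{\epsilon}{\epsilon+2}\min\{\alpha,\epsilon\gamma\}$, whether or not $\Omf$ is smooth.
\end{enumerate}
\end{corollary}

Here is the idea. After smoothing the measure, $u$ has a finite H\"older constant $L$, and we must bound it. Suppose that $g=u(\cdot+h)-u$ is close to $M=L|h|^\theta$ at some point, and let $E=\{g>3M/4\}$. The definition of $L$ says two things about $E$. It contains a ball of radius comparable to $|h|$, so comparison with a logarithm bounds its Monge-Amp\`ere mass from below. It is also disjoint from $E+h$, because $g(z)+g(z+h)\le2^\theta M<3M/2$, so a Poincar\'e inequality gives a bound from above. The two bounds are incompatible if $L$ is large. At the boundary the argument is similar and easier.

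Comparison with translates goes back to Walsh \cite{Wa69} and \cite{BT76}, and the study of an extremal pair of points is familiar from Ishii and Lions \cite{IL90}. The sources of the individual lemmas are indicated where they appear. For the Lebesgue measure, no exponent above $2/(nq)$ is possible in general \cite[Example 4.5]{GKZ08}. On compact K\"ahler manifolds, Hu and Zhou \cite{HZ26} recently obtained every exponent below $2/(nq)$, using the K\"ahler-Ricci flow and a stability theorem. They report that McCleerey announced the same estimate in November 2026, with a proof by a two-point maximum principle. We have not seen that proof, and it may share ideas with ours.

\section{Existence of solutions to the regularized problem}\label{sec:existence}

We write $d^c=i(\bar\partial-\partial)$ and $\beta=dd^c|z|^2$, and $dV$ denotes the Lebesgue measure.

\begin{definition}
A bounded domain $\Om\subset\C^n$ is \emph{strongly hyperconvex Lipschitz} if there is a Lipschitz plurisubharmonic (psh) function $\rho$ on a neighborhood of $\Omb$ with $\Om=\{\rho<0\}$, $\Omf=\{\rho=0\}$ and $dd^c\rho\ge2\beta$ in $\Om$.

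A finite Borel measure $\mu$ on $\Om$ is \emph{Hausdorff-Riesz of order $m$} if, for some constant $C$, we have $\mu(B(z,r)\cap\Om)\le Cr^m$ for all $z\in\Omb$ and $0<r<1$.
\end{definition}

We use three classical facts. The first two are in \cite{BT76,BT82}. The third is \cite[Theorem 4.1]{Bl96}; see also \cite[Section 3]{Ch15}.

\begin{itemize}
\item[(F1)] On continuous psh functions, $(dd^c\,\cdot)^n$ is superadditive, and it takes locally uniformly convergent sequences to weakly convergent ones.
\item[(F2)] (Comparison principle.) Let $D$ be a bounded open set and $u,v\in PSH(D)\cap\Cc(\bar D)$, with $v\le u$ on $\partial D$. Then $\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n$. If moreover $(dd^cv)^n\ge(dd^cu)^n$, then $v\le u$ in $D$.
\item[(F3)] If $\Om$ is strongly hyperconvex Lipschitz, $\fii\in\Cc(\Omf)$ and $0\le F\in\Cc(\Omb)$, then $Dir(\Om,\fii,F\,dV)$ has a solution.
\end{itemize}

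From now on we fix data as in Theorem \ref{main} and $\theta$ as in \eqref{range}. Note that $\theta\le1/2$. Set $m=2n-2+\epsilon$ and $\nu=f\,d\mu$, and extend $\mu$ and $\nu$ by zero to $\C^n$. After a dilation we may assume that $\diam\Om\le1$. There is a constant $A$ such that
\begin{align}
\mu(B(z,r))&\le Ar^m &&\text{for all } z\in\C^n,\ r>0,\label{growth}\\
\int g\,d\nu&\le A\Big(\int g^q\,d\mu\Big)^{1/q} &&\text{for all Borel functions } g\ge0.\label{holder}
\end{align}
Indeed, a ball meeting $\Om$ lies in a ball of twice the radius centered in $\Om$, and $\mu$ is finite. This gives \eqref{growth}, while \eqref{holder} is H\"older's inequality.

For $\xi\in\Omf$ we use the standard barrier (compare \cite{BT76,Ch15})
$$
\psi_\xi(z)=c_0\big(|z-\xi|^2-\rho(z)\big),
$$
where $c_0>0$ is so small that every $\psi_\xi$ is $1$-Lipschitz on $\Omb$. Thus
$$
c_0|z-\xi|^2\le\psi_\xi(z)\le|z-\xi|\le1\ \text{ on }\Omb,\qquad dd^c(-\psi_\xi)\ge c_0\beta\ \text{ in }\Om .
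$$
Since $2\theta\le\alpha$, there is $K>0$ such that
\begin{equation}\label{data}
|\fii(z)-\fii(\xi)|\le K\psi_\xi(z)^\theta\qquad(z,\xi\in\Omf).
\end{equation}

\begin{definition}
Let $u\in PSH(\Om)\cap\Cc(\Omb)$ be equal to $\fii$ on $\Omf$. We denote by $L(u)$ the least $L\ge0$ such that
\begin{align}
|u(z)-u(w)|&\le L|z-w|^\theta &&(z,w\in\Omb),\label{La}\\
\fii(\xi)-u(z)&\le\tfrac12L\,\psi_\xi(z)^\theta &&(z\in\Omb,\ \xi\in\Omf),\label{Lb}
\end{align}
and we put $L(u)=\infty$ if there is no such $L$.
\end{definition}

The function $-\psi_\xi^\theta$ is psh, being a convex increasing function of $-\psi_\xi$. So \eqref{data} and the maximum principle give $u\le\fii(\xi)+K\psi_\xi^\theta$ on $\Omb$. Consequently, if \eqref{Lb} holds with some $L\ge2K$, then
\begin{equation}\label{bdry}
|u(z+h)-u(z)|\le\tfrac12L|h|^\theta\quad\text{whenever $z,z+h\in\Omb$ and one of them lies on $\Omf$.}
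\end{equation}
This applies in particular to every boundary point $z$ of the open set $D_h=\Om\cap(\Om-h)$.

We now regularize the measures. Let $\chi_j$ be the probability density on $\C^n$ proportional to $e^{-j|z|}$, and put $\mu_j=\mu*\chi_j$ and $\nu_j=\nu*\chi_j$. Then $\nu_j\to\nu$ weakly.

\begin{lemma}\label{approx}
The pair $(\mu_j,\nu_j)$ satisfies \eqref{growth} and \eqref{holder} with the same constant $A$. The problem $Dir(\Om,\fii,\nu_j)$ has a solution $u_j$, and $L(u_j)<\infty$.
\end{lemma}

\begin{proof}
As an average of translates of $\mu$, the measure $\mu_j$ satisfies \eqref{growth}. For \eqref{holder}, apply it to $g*\chi_j$ and use Jensen's inequality $(g*\chi_j)^q\le g^q*\chi_j$.

The density $F_j$ of $\nu_j$ is continuous, so $u_j$ exists by (F3). For $B>0$ large and independent of $\xi$, the psh function $\fii(\xi)-K\psi_\xi^\theta-B\psi_\xi$ has Monge-Amp\`ere measure at least $(Bc_0)^n\beta^n\ge\nu_j$ in $\Om$. It lies below $u_j$ on $\Omf$ by \eqref{data}, hence everywhere by (F2). As $\psi_\xi\le\psi_\xi^\theta$, we get \eqref{Lb}, and therefore \eqref{bdry}, with $L=2(K+B)$.

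The choice of kernel gives $F_j(z)\le e^{j|h|}F_j(z+h)$. Hence $v=e^{j|h|/n}u_j(\cdot+h)$ satisfies $(dd^cv)^n\ge(dd^cu_j)^n$ in $D_h$. For $|h|\le1$ we have $|v-u_j(\cdot+h)|\le C_j|h|^\theta$, with $C_j$ independent of $h$. By (F2), $v-u_j$ attains its maximum on $\partial D_h$, so \eqref{bdry} yields
$$
u_j(\cdot+h)-u_j\le(K+B+2C_j)|h|^\theta\quad\text{in }D_h.
$$
Thus \eqref{La} also holds with a finite constant.
\end{proof}

\section{Preliminaries}

In this section $D$ is an open subset of $\Om$, and $\mu$ is any finite measure on $\C^n$ satisfying \eqref{growth}.

The first lemma bounds the Monge-Amp\`ere mass from below. It is Ko{\l}odziej's sublevel set argument \cite{Ko98} in the case of a ball, where the test function is explicit.

\begin{lemma}\label{ball}
Let $u,v\in PSH(D)\cap\Cc(\bar D)$ with $v\le u$ on $\partial D$. Suppose that $v-u>2t$ on $\bar D\cap\bar B(a,r)$, where $a\in\bar D$, $t>0$ and $0<r<1$. Then
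$$
\int_{\{v-u>t\}}(dd^cu)^n\ge\Big(\frac{t}{\log(1/r)}\Big)^n.
$$
\end{lemma}

\begin{proof}
The ball $\bar B(a,r)$ cannot meet $\partial D$, so it is contained in $D$. Put
$$
\ell(z)=\frac{\max\{\log|z-a|,\log r\}}{\log(1/r)},\qquad w=v-t+t\ell .
$$
Since $-1\le\ell\le0$ on $\bar D$, we have $w\le u$ on $\partial D$ and $\bar B(a,r)\subset\{u<w\}\subset\{v-u>t\}$. By (F2) and (F1),
$$
\int_{\{v-u>t\}}(dd^cu)^n\ge\int_{\{u<w\}}(dd^cw)^n\ge t^n\int_{\bar B(a,r)}(dd^c\ell)^n=\Big(\frac{2\pi t}{\log(1/r)}\Big)^n.\qedhere
$$
\end{proof}

Next comes an elementary form of the trace inequalities of Adams and Maz'ya (see \cite{Ma11}).

\begin{lemma}\label{trace}
There is $C=C(n,\epsilon,A)$ such that, for all $F\in\Cc^1_c(\C^n)$ and $h\in\C^n$,
$$
\int|F(z+h)-F(z)|^2\,d\mu(z)\le C|h|^\epsilon\int|\nabla F|^2\,dV.
$$
\end{lemma}

\begin{proof}
Let $h\neq0$ and $r(s)=|h|\min\{s,1-s\}$ for $0\le s\le1$. For $|y|\le1$, the path $s\mapsto z+sh+r(s)y$ joins $z$ to $z+h$ with speed at most $2|h|$. Integrating along it and averaging over $y$, we get
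$$
|F(z+h)-F(z)|\le2|h|\int_0^1N_s(z)\,ds,
$$
where $N_s(z)$ is the mean of $|\nabla F|$ over $B(z+sh,r(s))$. By Jensen's inequality, Fubini's theorem and \eqref{growth},
$$
\int N_s^2\,d\mu\le\frac{C}{r(s)^{2n}}\int|\nabla F(\zeta)|^2\,\mu\big(B(\zeta-sh,r(s))\big)\,dV(\zeta)\le Cr(s)^{\epsilon-2}\int|\nabla F|^2\,dV.
$$
Minkowski's inequality finishes the proof, since $|h|\int_0^1r(s)^{\epsilon/2-1}ds=C_\epsilon|h|^{\epsilon/2}$.
\end{proof}

The last lemma exploits the narrowness of the set $\{u<v\}$, in the spirit of the maximum principle in narrow domains \cite{BN91}. The integration by parts is that of Yau's uniform estimate \cite{Ya78}.

\begin{lemma}\label{narrow}
Let $u,v\in PSH(D)\cap\Cc(\bar D)$ with $v<u$ on $\partial D$ and $dd^cv\ge t\beta$, $t>0$. Let $G=\max\{v-u,0\}$ in $D$ and $G=0$ elsewhere. If $G(z)G(z+h)=0$ for all $z\in\C^n$, then for $k\ge2$,
$$
t^{n-1}\int G^{k+1}\,d\mu\le C|h|^\epsilon\int_DG^k(dd^cu)^n,\qquad C=C(n,\epsilon,A,k).
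$$
\end{lemma}

\begin{proof}
Put $F=G^{(k+1)/2}$. The hypothesis on $h$ gives $G(z)^{k+1}\le|F(z+h)-F(z)|^2$. It is therefore enough to prove, without that hypothesis, that
\begin{equation}\label{energy}
t^{n-1}\int|F(z+h)-F(z)|^2\,d\mu(z)\le C|h|^\epsilon\int_DG^k(dd^cu)^n.
\end{equation}
The set $\{v\ge u\}$ is compact in $D$, so we may shrink $D$ slightly and mollify $u$ and $v$. This preserves $dd^cv\ge t\beta$ and the inequality $v<u$ near the boundary, and both sides of \eqref{energy} pass to the limit by uniform convergence and (F1). So we assume that $u$ and $v$ are smooth. Then $G^k$ and $F$ belong to $\Cc^1_c(D)$.

The form $T=\sum_{i=0}^{n-1}(dd^cu)^i\wedge(dd^cv)^{n-1-i}$ is closed, and $T\ge t^{n-1}\beta^{n-1}$. By Stokes' theorem,
\begin{align*}
\int_DG^k(dd^cu)^n&\ge\int_DG^k\big[(dd^cu)^n-(dd^cv)^n\big]=-\int_DG^k\,dd^c(v-u)\wedge T\\
&=k\int_{\{G>0\}}G^{k-1}\,dG\wedge d^cG\wedge T\ge\frac{4k\,t^{n-1}}{(k+1)^2}\int dF\wedge d^cF\wedge\beta^{n-1}.
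\end{align*}
The last integral is a positive dimensional multiple of $\int|\nabla F|^2dV$, so \eqref{energy} follows from Lemma \ref{trace}.
\end{proof}

\section{Proofs of main results}

Everything follows from one a priori estimate. In its statement and proof, $C$ denotes positive constants depending only on $n,\epsilon,p,\theta,c_0,A$ and $K$.

\begin{proposition}\label{apriori}
Let $\mu,\nu$ be any finite measures on $\C^n$ satisfying \eqref{growth} and \eqref{holder}. If $u$ solves $Dir(\Om,\fii,\nu)$ and $L(u)<\infty$, then $L(u)\le C$.
\end{proposition}

\begin{proof}
Write $L=L(u)$. We may assume that $L\ge8K$. Put $\kappa=40^{-1/\theta}$, so that $\kappa\le\kappa^\theta=1/40$. By minimality, one of \eqref{La} and \eqref{Lb} fails when $L$ is replaced by $\frac9{10}L$.

\medskip
\noindent\emph{Case 1: \eqref{Lb} fails.} There are $\xi\in\Omf$ and $a\in\Omb$ such that
$$
\fii(\xi)-u(a)>\tfrac9{20}M,\qquad\text{where }\ \delta=\psi_\xi(a),\quad M=L\delta^\theta .
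$$
Clearly $a\ne\xi$, so $0<\delta\le1$. Set $x=\psi_\xi/\delta$ and consider the psh function
$$
v=\fii(\xi)-\tfrac18M(1+x).
$$
On $\Omf$, \eqref{data} gives $\fii(\xi)-u\le\frac18Mx^\theta\le\frac18M(1+x)$, that is, $v\le u$.

At a point where $v>u$, \eqref{Lb} gives $\frac18M(1+x)<\frac12Mx^\theta$. Since $\theta\le1/2$, this forces $x<16$. Hence $\{v>u\}\subset B(\xi,4\sqrt{\delta/c_0})$, and by \eqref{holder} and \eqref{growth},
$$
\nu(\{v>u\})\le C\delta^{m/(2q)}.
$$

On the other hand, $v(a)-u(a)>M/5$. On $\Omb\cap\bar B(a,\kappa\delta)$ we have $|u-u(a)|\le M/40$ by \eqref{La}, and $|v-v(a)|\le M/40$ because $\psi_\xi$ is $1$-Lipschitz. So $v-u>M/20$ there. Lemma \ref{ball}, with $t=M/40$ and $r=\kappa\delta$, gives
$$
\Big(\frac{M}{40\log(1/(\kappa\delta))}\Big)^n\le C\delta^{m/(2q)},\qquad\text{whence}\qquad L\le C\,\delta^{\frac{m}{2nq}-\theta}\log\frac1{\kappa\delta}.
$$
By \eqref{range}, the right hand side is bounded for $0<\delta\le1$.

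\medskip
\noindent\emph{Case 2: \eqref{La} fails.} There are points $a,a+h\in\Omb$ such that $g=u(\cdot+h)-u$ satisfies
$$
g(a)>\tfrac9{10}M,\qquad\text{where }\ \delta=|h|\in(0,1],\quad M=L\delta^\theta .
$$
Let $D=D_h$. By \eqref{bdry}, $a\in D$ and $g\le M/2$ on $\partial D$. On $\bar D$ define
$$
v(z)=u(z+h)-\tfrac45M+\tfrac1{20}M|z-a|^2 .
$$
Then $dd^cv\ge\frac1{20}M\beta$ and
$$
g-\tfrac45M\le v-u\le g-\tfrac34M .
$$
In particular $v<u$ on $\partial D$. Let $G$ be as in Lemma \ref{narrow}. By \eqref{La} we have $0\le G\le M$. If $G(z)$ and $G(z+h)$ were both positive, \eqref{La} would give
$$
\tfrac32M<g(z)+g(z+h)=u(z+2h)-u(z)\le2^\theta M\le\sqrt2\,M,
$$
which is false. So Lemma \ref{narrow} applies with $t=M/20$. Take $k=p+1$, so that $k\ge2$ and $kq\ge k+1$, and put $I=\int(G/M)^k\,d\nu<\infty$. By \eqref{holder} and Lemma \ref{narrow},
\begin{equation}\label{upper}
I^q\le A^q\int(G/M)^{k+1}\,d\mu\le C\delta^\epsilon M^{-n}I .
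\end{equation}

On the other hand, \eqref{La} gives $|g-g(a)|\le M/20$ on $\bar D\cap\bar B(a,\kappa\delta)$, so $v-u>M/20$ there. Lemma \ref{ball}, with $t=M/40$ and $r=\kappa\delta$, gives
\begin{equation}\label{lower}
I\ge40^{-k}\,\nu(\{G>M/40\})\ge40^{-k}\Big(\frac{M}{40\log(1/(\kappa\delta))}\Big)^n>0 .
\end{equation}
Dividing \eqref{upper} by $I$ and inserting \eqref{lower}, we obtain
$$
M^{nq}\le C\delta^\epsilon\Big(\log\frac1{\kappa\delta}\Big)^{n(q-1)},\qquad\text{whence}\qquad L\le C\,\delta^{\frac{\epsilon}{nq}-\theta}\Big(\log\frac1{\kappa\delta}\Big)^{1/p}.
$$
By \eqref{range}, the right hand side is again bounded for $0<\delta\le1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{approx} and Proposition \ref{apriori}, $L(u_j)\le C$ with $C$ independent of $j$. Since $u_j=\fii$ on $\Omf$, the Arzel\`a-Ascoli theorem gives a subsequence converging uniformly on $\Omb$ to some $u\in PSH(\Om)\cap\Cc^{0,\theta}(\Omb)$ with $u=\fii$ on $\Omf$. By (F1), $(dd^cu)^n=\lim\nu_j=f\,d\mu$ in $\Om$. The solution is unique by (F2), and in particular it does not depend on $\theta$.
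\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The number $\theta=\frac12\min\{\alpha,\epsilon\gamma\}$ satisfies $\theta\le\alpha/2$ and $\theta<\epsilon/(2nq)$, hence \eqref{range}. A function in $\Cc^{1,1}(\Omf)$ is Lipschitz and $\epsilon\gamma<1$, so (1) is the case $\alpha=1$. Finally, (2) holds because $\frac{\epsilon}{\epsilon+6}\le\frac{\epsilon}{\epsilon+2}\le\frac12$.
\end{proof}

\end{document}
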